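\documentclass[11pt, draftcls, onecolumn]{IEEEtran}
\usepackage{cite,amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\def \E{\operatorname{E}}
\allowdisplaybreaks

\begin{document}
\title{A Short Proof of the Secrecy Capacity Bounds for the Degraded Gaussian Diamond-Wiretap Channel}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the upper and lower bounds of Lee and Khisti on the secrecy capacity of the degraded Gaussian diamond-wiretap channel, both when the relays share the randomness of the source and when they do not. The upper bounds follow from one lemma, evaluated at two values of a correlation parameter. The lower bounds follow by sampling codewords from a grid of pairs of points on two spheres. The four terms in the rate correspond to the four relative positions of two cells of the grid. The proof needs no single-letterization, rate splitting, mutual covering lemma, Fourier--Motzkin elimination, or discretization. When only the source has randomness, it also removes the side conditions from the known lower bound and capacity formula.
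\end{abstract}

\section{Introduction}
In Schein's diamond channel \cite{Schein}, a source reaches a destination only through two relays. Suppose that the first hop consists of two noiseless links and the second is a Gaussian multiple access channel. Correlated relay signals then raise the received power, but the correlation uses up link capacity. Codes with dependent relay codewords were studied in \cite{AhlswedeHan}, \cite{TraskovKramer}, \cite{KangLiu}. Kang and Liu \cite{KangLiu} bounded the cost of correlation by means of an auxiliary channel output, an idea of Ozarow \cite{Ozarow}. Saeedi Bidokhti and Kramer \cite{BK14}, \cite{BK15} sharpened both the upper and the lower bounds.

Lee and Khisti \cite{LeeKhisti} added an eavesdropper who observes a degraded copy of the destination's signal. Their main result is an upper and a lower bound on the secrecy capacity in each of two scenarios: 1) the source and the relays share randomness, and 2) the source alone has randomness. In this paper, we prove all four bounds by a simpler argument.

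For the upper bounds, the proof in \cite{LeeKhisti} tracks per-symbol correlations, two weighted averages of them, and three further parameters defined by entropies. It runs Ozarow's argument once for each of these three. We keep Ozarow's auxiliary output and the entropy power inequality, but run the argument once, on whole blocks. The outcome, Lemma \ref{lem:converse}, holds for every value of a free parameter up to the correlation of the code, so that each bound is obtained by substitution. The intermediate inequality (\ref{eqn:master}) is a conditional form of one in \cite[Sec.~V]{BK15}, and the secrecy constraint enters as in \cite{Wyner}, \cite{LeungHellman}.

The larger change is in the lower bounds. In \cite{LeeKhisti}, two multicoding schemes are built for discrete alphabets. Each splits the message, invokes the mutual covering lemma, and leads to nine rate inequalities, which are followed by Fourier--Motzkin elimination and discretization. We use one ensemble, defined directly on the Gaussian channel, that has no auxiliary rates. The codewords of the two relays label the rows and columns of a grid, and each message picks a random cell that has the desired correlation. The picks are independent given the grid, so secrecy follows as for a single transmitter. In particular, we never require the eavesdropper to be able to decode the randomness given the message. That requirement is the origin of the side conditions in \cite[Th.~5]{LeeKhisti}, and they disappear with it.

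The ingredients of this ensemble have earlier sources. Indexing messages by typical pairs from two codebooks appears in \cite{AhlswedeHan}, \cite{TraskovKramer}, \cite{BK14}. Spherical random coding is due to Shannon \cite{Shannon}. The use of Jensen's inequality in our secrecy analysis comes from work on channel resolvability \cite{Hayashi}, \cite{HouKramer}.

Section \ref{sec:model} describes the channel and Section \ref{sec:main} states the results. The four bounds are proved in Section \ref{sec:proof}, and Section \ref{sec:conclusion} concludes.

\section{Model} \label{sec:model}
All signals are vectors in $\mathbb{R}^n$, where $n$ is the block length. Relay $k=1,2$ transmits $X_k$ with $\|X_k\|^2\leq nP_k$, where $P_k>0$, and we write $X=(X_1,X_2)$. The destination and the eavesdropper observe
\begin{align*}
Y=X_1+X_2+N, \qquad Z=\sqrt{g}\,Y+\sqrt{1-g}\,N',
\end{align*}
respectively. Here $g\in[0,1)$, and $N$ and $N'$ are standard Gaussian vectors.

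The message $W$ and the fictitious message $M$ are uniform strings of $\lfloor nR\rfloor$ and $\lfloor nR'\rfloor$ bits. The variables $W,M,N,N'$ are independent. From $(W,M)$ the source computes a string $J_k$ of $\lfloor nC_k\rfloor$ bits for relay $k$. In the first scenario, $X_k$ is a function of $(J_k,M)$. In the second, it is a function of $J_k$ alone. The destination forms an estimate $\hat{W}$ from $Y$.

The rate $R$ is achievable if some sequence of codes has $P(\hat{W}\neq W)\to 0$ and $I(W;Z)=o(n)$. The supremum of such rates is denoted by $C_S^{(1)}$ in the first scenario and by $C_S^{(2)}$ in the second. Logarithms are to base two, and $x^+=\max(x,0)$.

\section{Main Results} \label{sec:main}
Put $\psi(x)=\frac{1}{2}\log(1+x)$, $s=\sqrt{P_1P_2}$, and $Q(\rho)=P_1+P_2+2\rho s$. The bounds involve the functions
\begin{align*}
f_1(\rho)&=C_1+\psi((1-\rho^2)P_2), & f_4(\rho)&=\psi(Q(\rho)),\\
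f_2(\rho)&=C_2+\psi((1-\rho^2)P_1), & f_5(\rho)&=\psi(gQ(\rho)),\\
f_3(\rho)&=C_1+C_2+\tfrac{1}{2}\log(1-\rho^2).
\end{align*}
The first three are defined on $[-1,1]$, with $f_3(\pm1)=-\infty$. The last two are defined on $[-\bar{\rho},1]$, where $\bar{\rho}=(P_1+P_2)/(2s)$. Let $\rho^*=\sqrt{1+1/(4s^2)}-1/(2s)$, the positive root of $\rho=s(1-\rho^2)$.

We begin with the first scenario. The next two statements are Theorems 1 and 2 of \cite{LeeKhisti}.

\begin{theorem} \label{thm:ub1}
For every $R'\geq 0$, we have $C_S^{(1)}\leq\min(\max(S_1,S_2),\max(S_3,S_4))$, where
\begin{align*}
S_1&=\sup_{0\leq\rho\leq\rho^*}\min(f_1(\rho),f_2(\rho),f_3(\rho),f_4(\rho)),\\
S_2&=\sup_{\rho^*<\rho\leq 1}\min(f_1(\rho),f_2(\rho),f_3(0),f_4(\rho)),\\
S_3&=\sup_{0\leq\rho\leq\rho^*}\min\Big(f_1(\rho),f_2(\rho),f_3(0),\frac{f_3(\rho)+f_4(\rho)}{2},f_4(\rho)-f_5(\rho)\Big),\\
S_4&=\sup_{\rho^*<\rho\leq 1}\min(f_1(\rho),f_2(\rho),f_3(0),f_4(\rho)-f_5(\rho)).
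\end{align*}
\end{theorem}

\begin{theorem} \label{thm:lb1}
If $\rho\in[-1,1]$ and $R'\geq f_5(\rho)$, then $C_S^{(1)}$ is at least each of
\begin{align*}
R_{\mathrm{DF}}^{(1)}(\rho)&=\min(C_1,C_2,f_4(\rho)-f_5(\rho)),\\
R_{\mathrm{G}}^{(1)}(\rho)&=\min(f_1(\rho),f_2(\rho),f_3(\rho),f_4(\rho)-f_5(\rho)).
\end{align*}
\end{theorem}

The subscripts refer to decode-and-forward (DF) and to the grid scheme. For the second scenario, the upper bound below is Theorem 4 of \cite{LeeKhisti}, and the lower bound contains Theorem 5 of \cite{LeeKhisti}.

\begin{theorem} \label{thm:ub2}
For every $R'\geq 0$, we have $C_S^{(2)}\leq\max(T_1,T_2,T_3)$, where
\begin{align*}
T_1&=\sup_{-\bar{\rho}\leq\rho<0}\big[\min(f_1(0),f_2(0),f_3(0),f_4(\rho))-f_5(\rho)\big],\\
T_2&=\sup_{0\leq\rho\leq\rho^*}\big[\min(f_1(\rho),f_2(\rho),f_3(\rho),f_4(\rho))-f_5(\rho)\big],\\
T_3&=\sup_{\rho^*<\rho\leq 1}\big[\min(f_1(\rho),f_2(\rho),f_3(0),f_4(\rho))-f_5(\rho)\big].
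\end{align*}
\end{theorem}

\begin{theorem} \label{thm:lb2}
If $\rho\in[-1,1]$ and $R'\geq f_5(\rho)$, then $C_S^{(2)}$ is at least each of
\begin{align*}
R_{\mathrm{DF}}^{(2)}(\rho)&=\min(C_1,C_2,f_4(\rho))-f_5(\rho),\\
R_{\mathrm{G}}^{(2)}(\rho)&=\min(f_1(\rho),f_2(\rho),f_3(\rho),f_4(\rho))-f_5(\rho).
\end{align*}
\end{theorem}

\begin{remark}
Besides $R_{\mathrm{DF}}^{(2)}$, two rates appear in \cite[Th.~5]{LeeKhisti}. One is $R_{\mathrm{G}}^{(2)}$ with $f_3$ lowered to $f_3-f_5$. The other equals $R_{\mathrm{G}}^{(2)}$ if
\[
C_1>f_5(\rho)-\psi(g(1-\rho^2)P_2) \quad\text{and}\quad C_2>f_5(\rho)-\psi(g(1-\rho^2)P_1),
\]
and is zero otherwise. Theorem \ref{thm:lb2} therefore gives both.
\end{remark}

\begin{remark}
For $g>0$ we have $f_4-f_5\leq\frac{1}{2}\log\frac{1}{g}$. Thus $\max(S_3,S_4)$ exceeds $R_{\mathrm{G}}^{(1)}(0)$ by at most $\frac{1}{2}\log\frac{1}{g}-f_4(0)+f_5(0)$, which vanishes as $P_1+P_2\to\infty$. This is the asymptotic optimality in \cite[Th.~3]{LeeKhisti}.
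\end{remark}

The same proofs determine the secrecy capacity over a range of parameters.

\begin{theorem} \label{thm:cap}
Suppose that $\min(f_1(\rho'),f_2(\rho'),f_3(\rho'))=f_4(\rho')$ for some $\rho'\in[0,\rho^*]$, and that $R'\geq f_5(\rho')$. Then $C_S^{(2)}=f_4(\rho')-f_5(\rho')$.
\end{theorem}

If $P_1=P_2$ and $C_1=C_2$, it is enough that $f_3(\rho')=f_4(\rho')$, because (\ref{eqn:square}) below with $t=1$ gives $f_1+f_2\geq f_3+f_4$. Hence the capacity formula of \cite[Th.~6]{LeeKhisti} holds without the additional condition on $f_1(\rho^*)$ or $f_3(0)$ imposed there. The case $g=0$ of Theorem \ref{thm:cap} is known from \cite{BK15}.

\subsubsection*{Proof of Theorem \ref{thm:cap}}
Theorem \ref{thm:lb2} gives achievability. For the converse, use Section \ref{sub:ub1} with $V$ constant. If $\alpha>f_4(\rho')$, then $r>\rho'$ by (\ref{eqn:sigma}). Lemma \ref{lem:converse} then gives $\alpha\leq\min(f_1(\rho'),f_2(\rho'),f_3(\rho'))=f_4(\rho')$, a contradiction. So $\alpha\leq f_4(\rho')$, and (\ref{eqn:wyner}) applies with $\rho=\rho'$. \hfill$\blacksquare$

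\section{Derivation of the Upper and Lower Bounds} \label{sec:proof}
We use two textbook facts about differential entropy \cite[Ths.~8.6.5 and 17.7.3]{CoverThomas}. For independent random vectors $A$ and $B$ in $\mathbb{R}^n$ with densities and finite second moments,
\begin{align*}
h(A)\leq\frac{n}{2}\log\frac{2\pi e\E\|A\|^2}{n}, \qquad 2^{2h(A+B)/n}\geq 2^{2h(A)/n}+2^{2h(B)/n}.
\end{align*}
These are the maximum entropy bound and the entropy power inequality.

\subsection{Proof of Theorem \ref{thm:ub1}} \label{sub:ub1}
Everything up to the end of the proof of Lemma \ref{lem:converse} applies to both scenarios. Take a sequence of codes that achieves $R$, and let $V$ be either $M$ or a constant. Define
\begin{align*}
\alpha=\frac{1}{n}I(X;Y|V), \qquad r=\frac{(\E\langle X_1,X_2\rangle)^+}{ns}\in[0,1].
\end{align*}
Since $\E\|Y\|^2\leq n(1+Q(r))$, the maximum entropy bound gives $\alpha\leq\frac{1}{n}I(X;Y)\leq f_4(r)$. The function $f_4$ increases continuously from $f_4(-\bar{\rho})=0$, so
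\begin{align}
\alpha=f_4(\sigma) \quad\text{for some } \sigma\in[-\bar{\rho},r]. \label{eqn:sigma}
\end{align}

For $t\in[0,1]$, let
\begin{align*}
Y_t=\sqrt{t}\,Y+\sqrt{1-t}\,N', \qquad \phi_t(x)=\tfrac{1}{2}\log(1-t+t2^{2x}).
\end{align*}
Then $Y_t$ is $\sqrt{t}(X_1+X_2)$ plus standard Gaussian noise, with $Y_1=Y$ and $Y_g=Z$. The function $\phi_t$ is convex, has slope in $[0,1]$, and satisfies $\phi_t(\psi(x))=\psi(tx)$. Apply the entropy power inequality for each value of $V$, and average using convexity. This gives
\begin{align}
I(X;Y_t|V)\geq n\phi_t(\alpha). \label{eqn:epi}
\end{align}

By Fano's inequality and secrecy, $nR\leq I(W;Y)-I(W;Z)+o(n)$. Since $W-X-Y-Z$ is a Markov chain,
\[
I(W;Y)-I(W;Z)=I(W;Y|Z)\leq I(X;Y|Z)=I(X;Y)-I(X;Z).
\]
Now use (\ref{eqn:epi}) with $t=g$ and $V$ constant. As $x-\phi_g(x)$ is nondecreasing, we obtain
\begin{align}
R\leq f_4(\rho)-f_5(\rho)+o(1) \quad\text{whenever } \tfrac{1}{n}I(X;Y)\leq f_4(\rho). \label{eqn:wyner}
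\end{align}
The link capacities enter only through the following lemma.

\begin{lemma} \label{lem:converse}
Suppose that $H(X_k|V)\leq nC_k$ for $k=1,2$. Then, for every $\rho\in[0,r]$,
\begin{align}
\alpha&\leq\min(f_1(\rho),f_2(\rho),f_3(0)), \label{eqn:cut}\\
\alpha&\leq f_3(\rho)+(f_4(\rho)-\alpha)^+ \quad\text{if } \rho\leq\rho^*. \label{eqn:key}
\end{align}
\end{lemma}

\begin{IEEEproof}
Because $0\leq\rho\leq r$, we have $\rho\E\langle X_1,X_2\rangle\geq n\rho^2s$. Hence $\Delta=X_2-\rho\sqrt{P_2/P_1}\,X_1$ satisfies $\E\|\Delta\|^2\leq n(1-\rho^2)P_2$. Up to a multiple of $X_1$, the vector $Y_t$ is $\sqrt{t}\Delta$ plus standard Gaussian noise. Writing $I_t=I(X;Y_t|V)$, we get from the chain rule and the maximum entropy bound
\begin{align}
I_t+H(X_1|Y_t,V)&=H(X_1|V)+I(X_2;Y_t|X_1,V)\nonumber\\
&\leq nC_1+n\psi(t(1-\rho^2)P_2). \label{eqn:chain}
\end{align}
The same holds with the relays exchanged. Setting $t=1$ gives $\alpha\leq f_1(\rho)$ and $\alpha\leq f_2(\rho)$. For general $t$,
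\begin{align}
\alpha+\phi_t(\alpha)&\overset{(a)}{\leq}\tfrac{1}{n}\big(H(X|V)+I_t\big)=\tfrac{1}{n}\big(H(X|Y_t,V)+2I_t\big)\nonumber\\
&\overset{(b)}{\leq}C_1+C_2+\psi(t(1-\rho^2)P_1)+\psi(t(1-\rho^2)P_2), \label{eqn:master}
\end{align}
where $(a)$ uses $n\alpha\leq H(X|V)$ and (\ref{eqn:epi}), and $(b)$ uses subadditivity of entropy and the two versions of (\ref{eqn:chain}). Setting $t=0$ completes the proof of (\ref{eqn:cut}).

For (\ref{eqn:key}), we use the identity
\begin{align}
&(1+t(1-\rho^2)P_1)(1+t(1-\rho^2)P_2)\nonumber\\
&\qquad=(1-\rho^2)(1+tQ(\rho))+(\rho-ts(1-\rho^2))^2. \label{eqn:square}
\end{align}
If $\rho\leq\rho^*$, then $t=\rho/(s(1-\rho^2))$ lies in $[0,1]$ and makes the square vanish. With this $t$, (\ref{eqn:master}) reads $\alpha\leq f_3(\rho)+\phi_t(f_4(\rho))-\phi_t(\alpha)$. This implies (\ref{eqn:key}), because $\phi_t$ has slope in $[0,1]$.
\end{IEEEproof}

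In the first scenario, take $V=M$. The lemma applies because $X_k$ is a function of $(J_k,M)$. Since $W$ is independent of $M$, Fano's inequality gives $R\leq\frac{1}{n}I(W;Y|M)+o(1)\leq\alpha+o(1)$. We substitute two values of $\rho$.
\begin{itemize}
\item Let $\rho=\sigma^+$, so that $\alpha\leq f_4(\rho)$. If $\rho\leq\rho^*$, then also $\alpha\leq f_3(\rho)$, by (\ref{eqn:cut}) when $\sigma<0$ and by (\ref{eqn:key}) when $\sigma\geq0$. Together with (\ref{eqn:cut}), this gives $\alpha\leq\max(S_1,S_2)$.
\item Let $\rho=r$. If $r\leq\rho^*$, then (\ref{eqn:key}) reads $2\alpha\leq f_3(r)+f_4(r)$. Together with (\ref{eqn:cut}) and (\ref{eqn:wyner}), this gives $R\leq\max(S_3,S_4)+o(1)$.
\end{itemize}
Letting $n\to\infty$ proves the theorem.

\subsection{Proof of Theorem \ref{thm:lb1}} \label{sub:lb1}
Everything up to the end of the proof of Lemma \ref{lem:pair} again applies to both scenarios. Fix $\rho$, and write $f_k$ and $Q$ for $f_k(\rho)$ and $Q(\rho)$. We may assume that the rate to be achieved is positive. Discard all but $\lfloor nf_5\rfloor$ bits of $M$, so that $M$ takes $L=2^{\lfloor nf_5\rfloor}$ values.

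Call a pair $(x_1,x_2)$ \emph{admissible} if $\|x_k\|^2=nP_k$ for $k=1,2$ and the cosine of the angle between $x_1$ and $x_2$ is within $1/n$ of $\rho$. Such a pair has $\|x_1+x_2\|^2=nQ+O(1)$. Let $\theta>0$ be the probability that independent uniform points on the two spheres form an admissible pair. By symmetry, this probability is unchanged if either point is fixed. The cosine has density $\Theta(\sqrt{n})(1-u^2)^{(n-3)/2}$ on $[-1,1]$, so $\theta=2^{o(n)}(1-\rho^2)^{n/2}$ when $|\rho|<1$.

For the grid schemes, a positive rate forces $f_3>0$ and hence $|\rho|<1$. Let $K_k=2^{\lfloor nC_k\rfloor}$. Label the rows and the columns of a $K_1\times K_2$ array by independent uniform points on the first and the second sphere, respectively. Each cell then carries a pair. The number of admissible cells has mean
\[
\lambda=\theta K_1K_2=2^{nf_3+o(n)}.
\]
Its variance is at most $\lambda$, because admissibility of different cells is pairwise independent. By Chebyshev's inequality, for large $n$ there are at least $\lambda/2$ admissible cells with probability at least $1/2$. A \emph{grid} is an array conditioned on this event. To \emph{sample} from a grid is to choose one of its admissible cells uniformly at random, independently of all other such choices.

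Fix $\delta>0$, and say that a pair $x'$ \emph{fits} if $\|Y-x_1'-x_2'\|^2\leq n(1+\delta)$.

\begin{lemma} \label{lem:pair}
Let the transmitted pair $X$ be admissible. There is an event $\mathcal{G}$, determined by $(X,N)$ and of probability $1-o(1)$, on which $X$ fits and for which the following hold.
\begin{enumerate}
\item If $X'$ is independent of $(X,N)$ and the law of $X_1'+X_2'$ is rotation invariant, then
\[
P(\mathcal{G},\,X'\text{ fits})\leq(1+\delta)^n2^{-nf_4+o(n)}.
\]
\item If $X$ and $X'$ are two samples from the same grid, then
\[
P(\mathcal{G},\,X'\text{ fits})\leq(1+\delta)^n2^{-n\min(f_1,f_2,f_3,f_4)+o(n)}.
\]
\end{enumerate}
\end{lemma}

\begin{IEEEproof}
If $T$ is a rotation invariant random vector in $\mathbb{R}^d$ and $y\neq0$, then
\begin{align}
P(\|y-T\|\leq\ell)\leq(\ell/\|y\|)^{d-1}. \label{eqn:cap}
\end{align}
To see this, replace $y$ by a uniform point on the sphere of radius $\|y\|$ and fix $T$. The part of this sphere inside the ball of radius $\ell$ about $T$ lies on the boundary of a convex subset of that ball. Its area is therefore at most the surface area of that ball.

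For $k=1,2$, let $\Pi_k$ be the orthogonal projection onto $X_k^{\perp}$, and let $\Pi_4$ be the identity. Put $Q_1=(1-\rho^2)P_2$, $Q_2=(1-\rho^2)P_1$, and $Q_4=Q$. Admissibility gives $\|\Pi_k(X_1+X_2)\|^2=nQ_k+O(1)$. So, given $X$, the variable $\|\Pi_kY\|^2$ has mean $n(1+Q_k)+O(1)$ and variance $O(n)$. By Chebyshev's inequality, the event
\[
\mathcal{G}=\Big\{\|N\|^2\leq n(1+\delta),\ \ \|\Pi_kY\|^2\geq\frac{n(1+Q_k)}{1+\delta}\ \text{ for } k=1,2,4\Big\}
\]
has probability $1-o(1)$.

Suppose that, given $(X,N)$, the vector $\Pi_k(X_1'+X_2')$ is rotation invariant within the range of $\Pi_k$. If $X'$ fits, this vector is within $\sqrt{n(1+\delta)}$ of $\Pi_kY$. Hence (\ref{eqn:cap}), with $d=n-1$ or $d=n$, gives
\begin{align}
P(\mathcal{G},\,X'\text{ fits})\leq\beta_k:=(1+\delta)^n2^{-(n-2)\psi(Q_k)}. \label{eqn:beta}
\end{align}
The case $k=4$ is part 1.

For part 2, let $P_0$ denote probability for the unconditioned array. The conditioning costs a factor of at most $2$, and a sample equals a given admissible cell with probability at most $2/\lambda$. Therefore
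\[
P(\mathcal{G},\,X'\text{ fits})\leq\frac{8}{\lambda^2}\sum_{c,c'}P_0(c,c'\text{ admissible};\ \mathcal{G}\text{ holds and }c'\text{ fits when }c\text{ is sent}).
\]
The ordered pairs of cells $(c,c')$ are of four kinds:
\begin{center}
\begin{tabular}{l|c|c|c}
$c$ and $c'$ share & number, at most & $P_0(\text{both admissible})$ & conditional bound\\ \hline
the row only & $K_1K_2^2$ & $\theta^2$ & $\beta_1$\\
the column only & $K_1^2K_2$ & $\theta^2$ & $\beta_2$\\
both & $K_1K_2$ & $\theta$ & $1$\\
neither & $K_1^2K_2^2$ & $\theta^2$ & $\beta_4$
\end{tabular}
\end{center}
The last column bounds the probability that $\mathcal{G}$ holds and $c'$ fits, given that both cells are admissible. In the first case $X_1'=X_1$, and the law of $X_2'$ given $(X,N)$ is invariant under rotations that fix $X_1$. Thus (\ref{eqn:beta}) applies with $k=1$. The second case is symmetric, the third is trivial, and the fourth is covered by (\ref{eqn:beta}) with $k=4$. Summing,
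\[
P(\mathcal{G},\,X'\text{ fits})\leq8\Big(\frac{\beta_1}{K_1}+\frac{\beta_2}{K_2}+\frac{1}{\lambda}+\beta_4\Big).
\]
The $k$th term in the parentheses is at most $(1+\delta)^n2^{-nf_k+o(n)}$.
\end{IEEEproof}

The two schemes for the first scenario are as follows.
\begin{itemize}
\item Codebook generation: A pair $X(w,m)$ is assigned to each $(w,m)$. In the DF scheme, these pairs are independent and uniform on the set of admissible pairs. In the grid scheme, draw an independent grid for each $m$, and sample each $X(w,m)$ from grid $m$.

\item Encoding: In the DF scheme, the source sends $w$ to both relays, which is possible if $R\leq\min(C_1,C_2)$. In the grid scheme, it sends the row index of the sampled cell to relay 1 and the column index to relay 2. In both cases relay $k$, which knows $m$, can transmit $X_k(w,m)$.

\item Decoding: If $X(w,m)$ fits for exactly one $(w,m)$, the destination outputs that $w$.

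\item Error analysis: On $\mathcal{G}$, an error requires a competing pair to fit. In the DF scheme, there are at most $2^{n(R+f_5)}$ competitors, each covered by part 1 of Lemma \ref{lem:pair}. In the grid scheme, the same is true of the competitors from other grids, and at most $2^{nR}$ further competitors are covered by part 2. By the union bound, the average error probability vanishes if $R<R_{\mathrm{DF}}^{(1)}(\rho)$ or $R<R_{\mathrm{G}}^{(1)}(\rho)$, respectively, and $\delta$ is small enough.

\item Secrecy analysis: Section \ref{sub:secrecy} shows that $I(W;Z)$, averaged over the codebook, is $O(\sqrt{n})$.
\end{itemize}
Thus $P(\hat{W}\neq W)+\frac{1}{n}I(W;Z)$ vanishes on average over the codebook, and hence along some sequence of fixed codebooks.

\subsection{Proof of Theorem \ref{thm:ub2}}
Now $X_k$ is a function of $J_k$, so Lemma \ref{lem:converse} applies with $V$ constant. By (\ref{eqn:sigma}) and (\ref{eqn:wyner}), we have $\alpha=f_4(\sigma)$ and
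\[
R\leq\alpha-f_5(\sigma)+o(1).
\]
Apply the lemma with $\rho=\sigma^+$. It shows that $\alpha$ is at most the minimum in $T_1$, $T_2$, or $T_3$, evaluated at $\sigma$, according as $\sigma<0$, $0\leq\sigma\leq\rho^*$, or $\sigma>\rho^*$. Letting $n\to\infty$ proves the theorem.

\subsection{Proof of Theorem \ref{thm:lb2}}
We make one change to each scheme of Section \ref{sub:lb1}. In the DF scheme, the source sends $(w,m)$ to both relays, which is possible if $R+f_5\leq\min(C_1,C_2)$. As before, decoding succeeds if $R+f_5<f_4$.

In the grid scheme, all pairs $X(w,m)$ are sampled from a single grid, so the relays no longer need $m$. There are at most $2^{n(R+f_5)}$ competitors, each covered by part 2 of Lemma \ref{lem:pair}. Decoding therefore succeeds if $R+f_5<\min(f_1,f_2,f_3,f_4)$ and $\delta$ is small enough.

Section \ref{sub:secrecy} covers both schemes, and fixed codebooks are selected as before.

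\subsection{Secrecy analysis} \label{sub:secrecy}
Let $\mathcal{B}$ be the collection of grids, which is empty in the DF schemes. Let $\mathcal{C}$ be the whole codebook, including $\mathcal{B}$. In all four schemes, the pairs $X(w,m)$ are independent given $\mathcal{B}$, and their conditional laws do not depend on $w$. Write $p(z|x)$ for the eavesdropper's channel density. The density of $Z$ given $\mathcal{B}$ is then, for every $w$,
\[
q(z)=\frac{1}{L}\sum_m\E\big[p(z|X(w,m))\,\big|\,\mathcal{B}\big].
\]
Let $q_0$ be the density of $\mathcal{N}(0,(1+gQ)I_n)$, and put $D=\log\frac{p(Z|X)}{Lq_0(Z)}$. Then
\begin{align*}
I(W;Z|\mathcal{C})\leq I(W,\mathcal{C};Z|\mathcal{B})
&=\E\log\frac{\sum_mp(Z|X(W,m))}{Lq(Z)}\\
&\overset{(a)}{\leq}\E\log\Big(1+\frac{p(Z|X)}{Lq(Z)}\Big)\\
&\overset{(b)}{\leq}\E D^++\E\log\Big(1+\frac{q_0(Z)}{q(Z)}\Big)\\
&\overset{(c)}{\leq}\E D^++1,
\end{align*}
where $(a)$ is Jensen's inequality over the pairs $X(W,m)$ with $m\neq M$, given $(\mathcal{B},W,M,X,Z)$, $(b)$ uses $1+2^Dx\leq2^{D^+}(1+x)$ for $x\geq0$, and $(c)$ is Jensen's inequality with $\E[q_0(Z)/q(Z)]=1$. Explicitly,
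\[
D=nf_5-\log L+\frac{\log e}{2}\Big(\frac{\|Z\|^2}{1+gQ}-\|Z-\sqrt{g}(X_1+X_2)\|^2\Big).
\]
We have $0\leq nf_5-\log L<1$. Given any admissible $X$, each of the two terms in the parentheses has mean $n+O(1)$ and variance $O(n)$. Hence $\E D^2=O(n)$, and $I(W;Z|\mathcal{C})=O(\sqrt{n})$.

\section{Conclusion} \label{sec:conclusion}
The four bounds of \cite{LeeKhisti} follow from one converse lemma, one pairwise error estimate, and one leakage estimate. In each direction, the two scenarios differ by a single choice: whether the converse conditions on the fictitious message, and whether the grid depends on it. The leakage estimate uses only the conditional independence of the codewords and their received power. This is why no side conditions on the link capacities arise.

\end{document}
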